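# Shear-limited growth and transient counter-superflow instability at a thick interface in two-component Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth of perturbations at a thick interface between two weakly segregated Bose–Einstein condensates in relative motion is studied analytically. The fastest Bogoliubov mode is proved to grow at a rate of order $V_{\rm r}/d$, where $V_{\rm r}$ is the relative velocity and $d$ is the interface thickness. No normal mode approaches the much larger counter-superflow rate $mV_{\rm r}^2/4\hbar$. That rate is instead realized by wave packets, which are amplified by an exponentially large factor over a finite time. Near the short-wave edge of the unstable band, a mode made of inclined stripes is obtained in closed form.

## I. Introduction

A smooth shear layer in an ordinary fluid rolls up in a time set by its thickness divided by the velocity difference across it. This Kelvin–Helmholtz instability (KHI) [1] also occurs between two superfluids, and it has been seen in superfluid $^3$He [2] and in an atomic gas [3]. Superfluids can moreover flow through each other. The counter-superflow instability (CSI) that results [4] needs no interface, and its rate contains no thickness.

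Both mechanisms are available in a phase-separated two-component Bose–Einstein condensate (BEC). Takeuchi *et al.* [5] analyzed the KHI of a thin interface. Suzuki *et al.* [6] found numerically that the stability boundary changes from the KHI parabola to the CSI straight line as the interface thickens, and concluded that the CSI dominates at a thick interface. They also noticed that the unstable modes form inclined stripes, unlike those of a uniform mixture. Kokubo *et al.* [7] classified the nonlinear patterns by a Weber number. They found that the thick-interface dynamics is not explained by the uniform CSI alone and attributed it to a sheared CSI. An *et al.* [8] computed the most unstable wave number, which crosses over from quadratic to linear in the velocity. To our knowledge, the growth rate at a thick interface has not been derived.

Here we determine how this rate scales. We prove that there are absolute positive constants $c_0$ and $C_0$ such that

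$$
c_0\,\frac{V_{\rm r}}{d}\le \sup\operatorname{Im}\omega\le C_0\,\frac{V_{\rm r}}{d}. \tag{1}
$$

The supremum runs over all Bogoliubov modes. Equation (1) holds for every sufficiently large $V=mV_{\rm r}d/\hbar$, provided that the segregation is weak enough for that $V$. The CSI rate is larger by a factor of order $V$, so the agreement of the stability boundaries in Ref. [6] does not extend to the eigenvalues. We also prove that the CSI does occur, as transient growth.

Section II formulates the problem and takes the weakly segregated limit. Section III proves Eq. (1) and derives the inclined stripes. Section IV treats the transient growth, and Sec. V concludes.

## II. Bogoliubov modes at an ideal interface

### A. Mean-field and Bogoliubov equations

We consider equal masses $m$, couplings $g_{11}=g_{22}=g$ and $g_{12}=(1+\Delta)g$ with $\Delta>0$, bulk density $n_0$, and no external potential. The interface thickness is $d=\xi/\sqrt{2\Delta}$, where $\xi=\hbar/\sqrt{mgn_0}$ [9]. We measure length in $d$, time in $md^2/\hbar$, and density in $n_0$. The Gross–Pitaevskii (GP) equation is then ($j'\ne j$)

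$$
2i\partial_t\psi_j=-\nabla^2\psi_j+\left[\frac{|\psi_1|^2+|\psi_2|^2-1}{\Delta}+|\psi_{j'}|^2\right]\psi_j. \tag{2}
$$

The stationary state is $\psi_j=f_j(y)e^{i(V_jx-V_j^2t/2)}$ with $V_1=-V_2=V/2$. Here $f_j>0$ is the static domain wall, with component 1 in $y>0$. It obeys $f_j''=W_jf_j$, where $W_j=(f_1^2+f_2^2-1)/\Delta+f_{j'}^2$.

We replace $f_j$ by $f_j+a_j+i\chi_j$ with real $a_j,\chi_j$ and take Fourier components $e^{ikx-i\omega t}$ with $k>0$. We use the notation

$$
\partial=\frac{d}{dy},\quad P=k^2-\partial^2,\quad b=\frac{kV}{2},\quad \Omega_1=\omega-b,\quad \Omega_2=\omega+b,
$$

$$
A_j=P+W_j,\qquad (Ba)_j=A_ja_j+\frac2\Delta f_j(f_1a_1+f_2a_2)+2f_1f_2a_{j'}. \tag{3}
$$

The linearized equations are $A_j\chi_j=-2i\Omega_ja_j$ and $(Ba)_j=2i\Omega_j\chi_j$. Since $f_j$ is a positive zero mode of $A_j-k^2$, we have $A_j\ge k^2$. Since the wall minimizes the energy, $B\ge k^2$ (Theorem 3.1 of Ref. [10]). Eliminating $\chi_j$ gives

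$$
(Ba)_j=4\Omega_j^2A_j^{-1}a_j. \tag{4}
$$

We denote by $\Gamma_\Delta(V)$ the supremum of $\sigma=\operatorname{Im}\omega$ over all $k$ and all square-integrable unstable modes.

### B. Kelvin–Helmholtz and counter-superflow rates

We recall the two rates that the crossover is expected to connect. For a thin interface and $\Delta\ll1$, the KHI dispersion relation [5,6] reads

$$
\omega^2=\tfrac14(k^3-k^2V^2),\qquad \Gamma_{\rm KHI}=\frac{V^3}{3\sqrt3}. \tag{5}
$$

For a uniform equal mixture with $g_{12}=g$ and a relative velocity far below the sound speed, the CSI relation [4,6] reads

$$
\omega^2=\tfrac14k^2(k^2-V^2),\qquad \Gamma_{\rm CSI}=\frac{V^2}{4}. \tag{6}
$$

Howard's semicircle argument [11] shows that Eq. (6) is an upper bound. Let $\sigma>0$ and $I_j=4\langle a_j,A_j^{-1}a_j\rangle$. The imaginary part of $\langle a,Ba\rangle=\sum_j\Omega_j^2I_j$ gives $(I_1+I_2)\operatorname{Re}\omega=b(I_1-I_2)$. The real part then becomes $\langle a,Ba\rangle=(b^2-|\omega|^2)(I_1+I_2)$. Using $A_j,B\ge k^2$, we obtain

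$$
|\omega|^2\le b^2-\tfrac14k^4. \tag{7}
$$

Every unstable mode therefore has $k<V$ and $|\omega|<b$.

### C. Weakly segregated limit

Write $(f_1,f_2)=|f|(\cos\theta,\sin\theta)$, $T=\tanh y$, $S=\operatorname{sech}y$, and $n_{1,2}=(1\pm T)/2$. Sourdis (Theorem 4.1 of Ref. [12]) proved that, as $\Delta\to0$, the angle $\theta$ converges together with its derivative to the profile $\cos^2\theta=n_1$, and that $(1-|f|)/\Delta\to3n_1n_2/2$. The convergence is uniform in $y$. Hence

$$
f_j^2\to n_j,\qquad W_j\to n_{j'}-3n_1n_2, \tag{8}
$$

and $A_j^{-1}$ converges in operator norm.

To find the limit of $B^{-1}$, we decompose $a=ue+vf/|f|$ with $e=(\sin\theta,-\cos\theta)$. If $Ba=F$, the quadratic form of $B$ gives $\|a\|_{H^1}^2+\Delta^{-1}\|v\|^2\le C\|F\|^2$, where $H^s$ is the Sobolev space. Projection on $e$ removes the term in $1/\Delta$ and leaves $Lu=e\cdot F$, with $L$ defined below. The error is $o(1)\|F\|$ in $H^{-1}$. Thus $B^{-1}\to eL^{-1}e^{\rm T}$ in norm, and Eq. (4) becomes

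$$
\mathcal D(\omega)u\equiv\left(L-\Omega_1^2K_1-\Omega_2^2K_2\right)u=0, \tag{9}
$$

$$
L=P+1-2S^2,\qquad K_j=4\sqrt{n_{j'}}\,A_j^{-1}\sqrt{n_{j'}}. \tag{10}
$$

From now on $A_j$ contains the limiting potential (8). Equation (9) is a linearized form of incompressible spin hydrodynamics [13], and $V$ is its only control parameter. Because $L=k^2+(-\partial+T)(\partial+T)\ge k^2$, it also satisfies Eq. (7). We denote its maximal growth rate by $\Gamma(V)$.

At $y=\pm\infty$ the symbols of $\mathcal D$ have the form $\varkappa-4\Omega_j^2/\varkappa$ with $\varkappa\ge k^2+1$, and they do not vanish for $\sigma>0$. Furthermore, $\operatorname{Re}\mathcal D(i\sigma)\ge L$ for $\sigma>b$. Hence $\mathcal D$ is an analytic Fredholm family of index zero in the upper half plane, and its eigenvalues there are isolated.

We shall repeatedly use the operator Rouché theorem [14]: an isolated eigenvalue of such a family persists, with a small displacement, under an analytic perturbation of small norm. Invertibility persists as well. The convergence above is locally uniform in $k>0$ and $\omega$, and Eq. (7) confines the modes with $\sigma\ge\sigma_0>0$ to a compact set of $(k,\omega)$. Therefore

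$$
\lim_{\Delta\to0}\Gamma_\Delta(V)=\Gamma(V)\quad\text{for every }V. \tag{11}
$$

It thus suffices to prove Eq. (1) for $\Gamma(V)$.

## III. Normal modes at a thick interface

We first make Eq. (9) local. We put $u=SX$ and $\sqrt{n_j}\,\phi_j=2A_j^{-1}\sqrt{n_{j'}}\,u$, so that $K_ju=S\phi_j$. Then

$$
\begin{aligned}
P\phi_1&=(1-T)(2X+\phi_1'),\\
P\phi_2&=(1+T)(2X-\phi_2'),\\
(P+2T\partial)X&=\Omega_1^2\phi_1+\Omega_2^2\phi_2.
\end{aligned} \tag{12}
$$

In terms of $E=\Omega_1^2\phi_1+\Omega_2^2\phi_2$ and $G=\Omega_1^2\phi_1-\Omega_2^2\phi_2$, this is

$$
\begin{aligned}
(P+2T\partial)X&=E,\\
(P+T\partial)E&=G'+4wX,\\
(P+T\partial)G&=E'-4wT_1X,
\end{aligned} \tag{13}
$$

where

$$
w=n_2\Omega_1^2+n_1\Omega_2^2,\qquad wT_1=n_1\Omega_2^2-n_2\Omega_1^2,\qquad w'=w(T_1-T). \tag{14}
$$

The coefficients of Eq. (12) are analytic in the strip $|\operatorname{Im}y|<\pi/2$. The points $y=\pm\infty$ are regular singular points in the variables $e^{\mp2y}$. Near them, every solution is a finite sum of terms $y^le^{\lambda y}$ times convergent power series. A solution that decays along one horizontal line in the strip therefore decays along all of them, and we may choose the line freely. Such deformations are familiar from shear-flow theory [15] and from complex scaling [16].

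### A. Upper bound on the growth rate

Suppose that a mode has $\sigma=MV$ with $M\ge\pi$. We show that $M$ cannot exceed an absolute constant. Equation (7) gives $2M\le k<V$. In this subsection $C$ denotes absolute constants.

*Decay.* The exponents of Eq. (12) at $y=+\infty$ are $\lambda=\pm k$ and $\lambda=1\pm\kappa$, where $\kappa^2=k^2+1\pm2\Omega_2$ with independent signs. Since $|\kappa|\le2V$ and $|\operatorname{Im}\kappa^2|=2\sigma$, we have $|\operatorname{Re}\kappa|\ge M/2>1$. No exponent has a real part in $[0,1]$. For a normalizable mode, $X$ and $\phi_j$ are $O(e^{|y|})$, so they must decay exponentially. The same holds at $y=-\infty$.

*Choice of the line.* Write $\Omega_1=-|\Omega_1|e^{-i\alpha_1}$ and $\Omega_2=|\Omega_2|e^{i\alpha_2}$. The inequality $|\omega|<b$ implies $\alpha_1+\alpha_2<\pi/2$ and $\alpha_j\ge\sigma/2b=M/k$. We take

$$
y=r+i\left(\frac\pi2-\varepsilon\right),\qquad \varepsilon=\frac{\alpha_1+\alpha_2}{2},\qquad r\in\mathbb R.
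$$

With $e^{r_0}=|\Omega_2/\Omega_1|$, Eq. (14) gives $T=\coth(r-i\varepsilon)$, $T_1=\coth(r+r_0+i\varepsilon)$, and

$$
w=|\Omega_1\Omega_2|\,e^{i(\alpha_2-\alpha_1)}\,\frac{\sinh(r+r_0+i\varepsilon)}{\sinh(r-i\varepsilon)}. \tag{15}
$$

Since $\varepsilon<\pi/4$, both $|T|$ and $|T_1|$ are at least 1. We define $\tau=|T|+|T_1|$ and $\eta=\tau/k$.

Let $\vartheta(r)=\arg\sinh(r+i\varepsilon)$, which lies in $(\varepsilon,\pi-\varepsilon)$. We have $\sin\vartheta\ge|T|\sin\varepsilon$. Because $x^{-1}\sin x$ decreases on $(0,\pi)$, both $\vartheta$ and $\pi-\vartheta$ are at least $\varepsilon|T|$. The same holds for $\vartheta(r+r_0)$ with $T_1$. Equation (15) gives

$$
\arg w=[\alpha_2+\vartheta(r)-\varepsilon]+[\alpha_2+\vartheta(r+r_0)-\varepsilon].
$$

The first bracket is at least $\min(\alpha_2,\varepsilon)|T|\ge M|T|/k$, and the second is at least $M|T_1|/k$. The quantity $2\pi-\arg w$ has the same form with $\alpha_2\to\alpha_1$ and $\vartheta\to\pi-\vartheta$. Hence $M\eta\le\arg w\le2\pi-M\eta$, and $\nu=\sqrt w$ satisfies

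$$
\operatorname{Im}\nu\ge\frac M\pi\,\eta|\nu|,\qquad \eta\le\frac\pi M. \tag{16}
$$

The first inequality is the purpose of the shift: on this line, $\nu$ acts as an absorbing potential everywhere.

*Energy estimate.* The relations $T'=1-T^2$ and $T_1'=1-T_1^2$ give $|\tau'|\le2\tau^2$. For $\beta=\nu'/\nu=(T_1-T)/2$, they give $|\beta|\le\tau/2$ and $|\beta'|\le\tau^2$.

We set $Y=2\nu X$, $Z_\pm=E\pm Y$, and $|Z|^2=|Z_+|^2+|Z_-|^2$. The first two lines of Eq. (13) become

$$
(P\mp2\nu)Z_\pm=F_\pm, \tag{17}
$$

$$
F_\pm=G'-TE'\pm\left[(\beta^2-\beta'+2T\beta)Y-2(\beta+T)Y'\right].
$$

In particular, $|F_\pm|\le|G'|+C(\tau|Z'|+\tau^2|Z|)$. We introduce

$$
h=\eta(k^2+|\nu|),\qquad \mathcal N=\int\left(\eta|Z'|^2+h|Z|^2\right)dr, \tag{18}
$$

and note that $|\eta'|\le2\tau\eta$ and $|h'|\le3\tau h$.

We multiply the third line of Eq. (13), whose right-hand side is $E'-2T_1\nu Y$, by $G^*/h$ and take the real part of the integral. The terms containing $T$ and $h'$ are bounded by

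$$
C\int\frac{\tau|G||G'|}{h}\le\frac CM\int\frac{|G'|^2+k^2|G|^2}{h}.
$$

For large $M$ they are absorbed in the left-hand side. The Cauchy–Schwarz inequality then gives

$$
\int\frac{|G'|^2}{h}\le C\int\frac{|Z'|^2+\tau^2|\nu|^2|Z|^2}{k^2h}\le C\mathcal N. \tag{19}
$$

The last step uses $1/(k^2h)\le\eta$ and $\eta|\nu|\le h$. We also have $2\tau|Z||Z'|\le\eta(|Z'|^2+k^2|Z|^2)$ and $\tau^2\le h$. Together with Eq. (19), these yield

$$
\int|Z||F_\pm|\le C\mathcal N. \tag{20}
$$

Next we multiply Eq. (17) by $Z_\pm^*$ and take the imaginary part of the integral. The operator $P$ drops out, and Eqs. (16) and (20) give

$$
\int\eta|\nu||Z|^2\le\frac CM\,\mathcal N.
$$

Finally we multiply Eq. (17) by $\eta Z_\pm^*$ and take the real part:

$$
\int\eta\left(|Z'|^2+k^2|Z|^2\right)\le\int\Big(2\eta|\nu||Z|^2+|\eta'||Z||Z'|+\eta|Z|\sum_\pm|F_\pm|\Big)\le\frac CM\,\mathcal N.
$$

The sum of the last two inequalities is $\mathcal N\le C\mathcal N/M$. If $M$ exceeds an absolute constant, then $\mathcal N=0$. In that case $X$ vanishes on the line, and hence everywhere. We conclude that

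$$
\Gamma(V)\le C_0V\quad\text{for all }V>0. \tag{21}
$$

A mode with wave vector $(k_x,k_z)$ obeys the same equations with $k=(k_x^2+k_z^2)^{1/2}$ and $V$ replaced by $V|k_x|/k$. Equation (21) therefore holds in three dimensions too.

### B. Kelvin–Helmholtz branch

We now show that the order of Eq. (21) is attained. We fix a small $k$, let $V\to\infty$, and put

$$
c=\omega/b,\qquad \hat w=w/b^2=c^2+1+2cT.
$$

On the line $y=r+i\pi/4$, $T$ runs along the upper unit semicircle. For $c$ in a small disk around $i$, $\hat w$ stays close to $2iT$ and thus at a positive distance from $[0,\infty)$. Eliminating $X$ from Eq. (13) gives

$$
k^2G-\frac{(\hat wG')'}{\hat w}=E'-T_1(P+T\partial)E, \tag{22}
$$

$$
\left[\hat w(P+2T\partial)\hat w^{-1}(P+T\partial)-4b^2\hat w\right]E=\hat w(P+2T\partial)\frac{G'}{\hat w}. \tag{23}
$$

The operator on the left of Eq. (23) is $\partial^4-4b^2\hat w$ plus derivatives of order at most three. Their coefficients are smooth, bounded, and independent of $b$.

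We multiply this operator by $\zeta=(-\hat w)^{-1/2}$. Both $\operatorname{Re}\zeta$ and $\operatorname{Re}(-\hat w\zeta)$ have positive lower bounds. For large $b$, the real part of the resulting form therefore dominates $\|E\|_{H^2}^2+b^2\|E\|^2$, and the Lax–Milgram lemma gives a unique solution $E$.

The right-hand side of Eq. (23) is bounded in $H^{-1}$ by $C\|G\|_{H^2}$. Using $\|E\|_{H^1}\le b^{-1/2}(\|E\|_{H^2}+b\|E\|)$, we obtain $\|E\|_{H^2}\le Cb^{-1/2}\|G\|_{H^2}$. The right-hand side of Eq. (22) is thus an analytic perturbation of norm $O(b^{-1/2})$ from $H^2$ to $L^2$. The left-hand side is a compact perturbation of $P$. By the Rouché theorem, it suffices to find an isolated eigenvalue $c$ of

$$
(\hat wG')'=k^2\hat wG.
$$

The substitution $\hat wG'=k\rho G$ turns this into $\rho'=k(\hat w-\rho^2/\hat w)$. Decay at $r=\pm\infty$ requires $\rho\to\mp\hat w_\pm$, where $\hat w_\pm=(c\pm1)^2$. For small $k$, integration from $\pm\infty$ is a contraction in the norm $\sup e^{2|r|}|\rho\pm\hat w_\pm|$ on each half line. The two solutions are analytic in $c$, and they agree at $r=0$ when

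$$
2(c^2+1)+k\int\left(\hat w-\frac{\hat w_{\operatorname{sgn}r}^2}{\hat w}\right)dr+O(k^2)=0. \tag{24}
$$

At $c=i$ the integral is $-2i\int dT/T=-2\pi$, because $T$ goes from $-1$ to $1$ above the origin. Equation (24) therefore has a simple root with $c^2=-1+\pi k+O(k^2)$.

For large $V$, Eqs. (22) and (23) then have a decaying solution, which continues to a normalizable mode on the real axis. Its frequency satisfies

$$
\lim_{V\to\infty}\frac\omega V=\frac{ik}{2}\left[1-\frac{\pi k}{2}+O(k^2)\right]. \tag{25}
$$

The long-wave KHI thus survives at an arbitrarily thick interface. The correction $-\pi k/2$ is analogous to the resonant damping of a surface wave on a smooth plasma boundary [17].

Fixing one small $k$ gives $\Gamma(V)\ge c_0V$ for large $V$. Together with Eqs. (11) and (21), and after a change of the constants, this proves Eq. (1).

### C. Inclined stripes

We next consider the short-wave edge of the band. We let $k,V\to\infty$ with $\Lambda=k(V-k)$ and $\omega$ fixed. We write $\hat A_j=A_j-k^2\ge0$, $R_j=k^2/(k^2+\hat A_j)$, and $\Lambda_{1,2}=\Lambda\mp2\omega$. Since $4\Omega_j^2=(k^2+\Lambda_j)^2$, we have exactly

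$$
\mathcal D=Q_k-1-\sum_j\left(2\Lambda_j+\frac{\Lambda_j^2}{k^2}\right)\sqrt{n_{j'}}\,R_j\sqrt{n_{j'}},
$$

$$
Q_k=1+L-k^2+\sum_j\sqrt{n_{j'}}\,\hat A_jR_j\sqrt{n_{j'}}.
$$

The operators $Q_k^{-1}:H^{-1}\to H^1$ are uniformly bounded, because $Q_k\ge(1-\partial^2)/2$. The operator $1-R_j:L^2\to H^{-1}$ has norm $O(1/k)$. By the resolvent identity, $Q_k^{-1}\mathcal D$ converges in the norm of operators on $L^2$ to the same expression with $R_j=1$ and $k^{-2}\Lambda_j^2=0$.

Equation (8) gives $\sum_j\sqrt{n_{j'}}\hat A_j\sqrt{n_{j'}}=-\partial^2+1-S^2$. The limiting equation is therefore

$$
-u''+\left(1-\Lambda-2\omega T-\tfrac32S^2\right)u=0. \tag{26}
$$

This is the Rosen–Morse equation with a complex asymmetry [18], and its well depth is $\ell(\ell+1)=3/2$. Let $\kappa_\pm^2=1-\Lambda\mp2\omega$ with $\operatorname{Re}\kappa_\pm>0$. The hypergeometric solution decays at both ends only if $\ell-(\kappa_++\kappa_-)/2$ is a nonnegative integer. Since $\ell<1$, this integer is zero. For $\Lambda>1-\ell^2$ we obtain exactly one unstable solution,

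$$
u=e^{iqy}\operatorname{sech}^\ell y,\qquad \omega=i\ell q,
$$

$$
\ell=\frac{\sqrt7-1}{2},\qquad q^2=k(V-k)-\frac{\sqrt7-2}{2}, \tag{27}
$$

which can be checked by substitution. By the Rouché theorem, Eq. (9) has a mode that converges to it.

The density change of this mode is

$$
\delta n_1=-\delta n_2\propto\operatorname{sech}^{1+\ell}(y)\cos(kx+qy).
$$

These are inclined stripes, like those noticed in Ref. [6], and their growth rate is proportional to the transverse wave number $q$. The rate stays finite as $V\to\infty$. At the same $k$, the CSI formula (6) gives the divergent value $V\sqrt{\Lambda/2}$.

## IV. Transient growth at a thick interface

### A. Counter-superflow instability

Large transient growth is common in shear flows, whose linearized operators are not normal [19]. We show that the CSI appears in this way. With $K=K_1+K_2$ and a source $F$, the time-dependent form of Eq. (9) is

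$$
K\ddot u+2ib(K_1-K_2)\dot u+(L-b^2K)u=F. \tag{28}
$$

For $F=0$, the indefinite energy $\mathcal E=\langle\dot u,K\dot u\rangle+\langle u,(L-b^2K)u\rangle$ is conserved. We measure $U=(u,\dot u)$ by the positive norm $\|U\|^2=\mathcal E+2b^2\langle u,Ku\rangle$.

The time derivative of $\|U\|^2$ is $4b^2\operatorname{Re}\langle\dot u,Ku\rangle+2\operatorname{Re}\langle\dot u,F\rangle$. The Cauchy–Schwarz inequality for the forms $A_j^{\pm1}$ gives, for $k\ge1$,

$$
\frac{d}{dt}\|U\|\le b\|U\|+Ck\|F\|_{H^1}. \tag{29}
$$

We construct a wave packet by the pseudomode method of Davies [20]. Let $k=V/\sqrt2$ and $\omega=i\gamma V^2$, with any fixed $0<\gamma<1/4$. Then

$$
\tilde w\equiv\frac{w}{V^4}=\frac18-\gamma^2+\frac{i\gamma T}{\sqrt2}.
$$

We collect $X$, $E/V^2$, $G/V^2$, and their derivatives divided by $V$ in a vector $\mathbf Y$. Equation (13) takes the form $V^{-1}\mathbf Y'=[\mathsf A_0(y)+V^{-1}\mathsf A_1(y)]\mathbf Y$. The eigenvalues of $\mathsf A_0$ satisfy $\lambda^2=1/2$ or $\lambda^2=1/2\pm2\sqrt{\tilde w}$.

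At $y=0$ these six eigenvalues are distinct. Because $\gamma<1/4$, one of them is $\lambda(0)=ip$ with $p>0$. Along this branch,

$$
\lambda'(0)=-\frac{\gamma}{2p\sqrt{2\tilde w(0)}}<0.
$$

Sibuya's block-diagonalization theorem (Theorem 26.2 of Ref. [21]) applies to any simple eigenvalue of such an analytic system. It provides an exact solution

$$
\mathbf Y=\left[\mathbf v(y)+O(V^{-1})\right]\exp\left(V\int_0^y\lambda\,dy\right)
$$

on an interval around $y=0$ that is independent of $V$. Here $\mathbf v$ is an eigenvector, and its $X$ component is nonzero. This solution has a Gaussian envelope of width $V^{-1/2}$.

We multiply $X$ and $\phi_j$ by a fixed smooth cutoff that equals 1 near $y=0$, and set $u_0=SX$. The errors in Eq. (12) occur only where the envelope is exponentially small. Hence $\|\mathcal D(\omega)u_0\|_{H^1}\le e^{-c_1V}$ for large $V$, with $c_1=c_1(\gamma)>0$.

Let $U(t)$ solve Eq. (28) with $F=0$ and $U(0)=(u_0,\gamma V^2u_0)$. For large $V$ we have $\|U(0)\|\ge k\|u_0\|\ge1$. By Eq. (29), $U(t)$ differs from $e^{\gamma V^2t}U(0)$ by at most $Ckt\,e^{bt-c_1V}$. Since $b<V^2/2$, this difference is exponentially small for $t\le c_1/V$. Thus

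$$
\|U(t)\|=[1+o(1)]\,e^{\gamma V^2t}\,\|U(0)\|,\qquad 0\le t\le c_1/V. \tag{30}
$$

The packet grows at a rate as close to $\Gamma_{\rm CSI}$ as we wish, and it is amplified by $e^{\gamma c_1V}$. In the same time, no normal mode gains more than the $V$-independent factor $e^{C_0c_1}$.

### B. Long-time growth

The growth in Eq. (30) cannot persist. Let $U$ be the result of applying the resolvent of Eq. (28) to a vector $J$, at a frequency with $\sigma>\Gamma(V)$. Conservation of $\mathcal E$ gives $|\mathcal E|\le\|U\|\|J\|/\sigma$. The first component of the resolvent equation gives

$$
|\omega|\langle u,Ku\rangle^{1/2}\le\|U\|+\|J\|/b.
$$

Inserting both into the definition of $\|U\|^2$ bounds the resolvent for $|\omega|\ge3b$, uniformly for $\sigma\ge\sigma_0>\Gamma(V)$. The rest of this half plane is compact and contains no spectrum.

The Gearhart–Prüss theorem [22] states that, in a Hilbert space, such a uniform resolvent bound limits the exponential growth rate to $\sigma_0$. For every $k$ and every initial state, we therefore have

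$$
\limsup_{t\to\infty}\frac1t\ln\|U(t)\|\le\Gamma(V)\le C_0V. \tag{31}
$$

The following picture, which is not part of the proof, interprets Eqs. (30) and (31). The local CSI frequency has the real part $-b\tanh y$. Its gradient changes the transverse wave number of a packet at a rate of order $V^2$. The stripes therefore tilt and leave the unstable band, whose width is of order $V$, in a time of order $1/V$.

## V. Conclusions

We have determined how fast perturbations grow at a thick interface of a weakly segregated two-component BEC. The maximal growth rate of the Bogoliubov modes crosses over from the known $V^3$ law of the thin-interface KHI to a law linear in $V$ [Eq. (1)]. It does not reach the $V^2$ law of the CSI. In physical units it is of order $V_{\rm r}\sqrt\Delta/\xi$, whereas the CSI rate $mV_{\rm r}^2/4\hbar$ is independent of $\Delta$.

The CSI governs wave packets for a time of order $d/V_{\rm r}$ and amplifies them by a factor exponential in $mV_{\rm r}d/\hbar$ [Eq. (30)]. Such a gain can carry weak noise into the nonlinear regime, which is consistent with the CSI-like dynamics reported in Refs. [6,7]. At a thick interface, the growth rate read from a time evolution can therefore far exceed every Bogoliubov eigenvalue.

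The results have definite limits. We have not computed $c_0$ and $C_0$, so Eq. (1) fixes the scaling but not the prefactor or the velocity at which it sets in. The limit $\Delta\to0$ is taken before $V\to\infty$, and we have not quantified how small $\Delta$ must be. Section IV concerns the limiting equation only. Supersonic flow, unequal masses, and interfaces held by an external field gradient are not covered.

## References

[1] P. G. Drazin and W. H. Reid, *Hydrodynamic Stability*, 2nd ed. (Cambridge University Press, 2004).

[2] R. Blaauwgeers *et al.*, Phys. Rev. Lett. **89**, 155301 (2002).

[3] S. Huh *et al.*, "Stable singular fractional skyrmion spin texture from the quantum Kelvin–Helmholtz instability," Nat. Phys. **21** (2025).

[4] C. K. Law, C. M. Chan, P. T. Leung, and M.-C. Chu, Phys. Rev. A **63**, 063612 (2001).

[5] H. Takeuchi, N. Suzuki, K. Kasamatsu, H. Saito, and M. Tsubota, Phys. Rev. B **81**, 094517 (2010).

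[6] N. Suzuki, H. Takeuchi, K. Kasamatsu, M. Tsubota, and H. Saito, Phys. Rev. A **82**, 063604 (2010).

[7] H. Kokubo, K. Kasamatsu, and H. Takeuchi, Phys. Rev. A **104**, 023312 (2021).

[8] Y.-P. An, L. Li, C.-Y. Xia, and H.-B. Zeng, arXiv:2401.09189.

[9] R. A. Barankov, Phys. Rev. A **66**, 013612 (2002).

[10] S. Alama, L. Bronsard, A. Contreras, and D. E. Pelinovsky, Arch. Ration. Mech. Anal. **215**, 579 (2015).

[11] L. N. Howard, J. Fluid Mech. **10**, 509 (1961).

[12] C. Sourdis, arXiv:1611.04470.

[13] A. Lamacraft, Phys. Rev. A **77**, 063622 (2008).

[14] I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).

[15] C. C. Lin, *The Theory of Hydrodynamic Stability* (Cambridge University Press, 1955).

[16] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971).

[17] L. Chen and A. Hasegawa, J. Geophys. Res. **79**, 1033 (1974).

[18] N. Rosen and P. M. Morse, Phys. Rev. **42**, 210 (1932); G. Lévai and E. Magyari, J. Phys. A **42**, 195302 (2009).

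[19] L. N. Trefethen, A. E. Trefethen, S. C. Reddy, and T. A. Driscoll, Science **261**, 578 (1993).

[20] E. B. Davies, Commun. Math. Phys. **200**, 35 (1999).

[21] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations* (Interscience, 1965).

[22] J. Prüss, Trans. Am. Math. Soc. **284**, 847 (1984).
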